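\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\icost}{icost}
\DeclareMathOperator{\faircost}{faircost}

\title{Nearly Optimal Coresets for Fair Clustering\\ with Overlapping Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair clustering the points belong to $\ell$ possibly overlapping groups, and every cluster must contain each group in a prescribed proportion. Known coresets treat the $\Gamma\le 2^\ell$ combinations of groups separately. The best resulting size in an $n$-point metric is $O(\Gamma k\eps^{-2}\log n)$. We construct, in near-linear time, coresets for fair $k$-median and $k$-means of size
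\[
O\big(k\Gamma+k\eps^{-2}(\log n+\ell\log(\ell/\eps))\big),
\]
and we give an analogous Euclidean bound that is independent of $n$ and of the dimension. The coresets preserve the cost under every constraint on the group counts of the clusters, for both fractional and integral assignments.

We also prove lower bounds. They determine the optimal size in general metrics up to a factor $O(\log(1/\eps))$, and up to a constant in a wide range of parameters. The term $k\Gamma$ is needed even for one fixed fairness constraint and $\ell=O(\log\Gamma)$. This answers negatively the question of Bandyapadhyay, Fomin and Simonov whether the size can be linear in $\ell$.
\end{abstract}

\section{Introduction}

Clustering asks for a partition of a set of points in a metric space into $k$ clusters, each served by a center. In \emph{fair clustering}, introduced by Chierichetti et al.~\cite{CKLV}, the points also belong to protected groups, and no group may be over- or underrepresented in a cluster. We study the general model of Bera et al.~\cite{BCFN}. There are $\ell$ groups, which may overlap, and the share of group $j$ in every cluster must lie between $\beta_j$ and $\alpha_j$. The objective is the sum of the $z$-th powers of the distances to the centers, with $z=1$ for $k$-median and $z=2$ for $k$-means.

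A \emph{coreset} is a small weighted subset of the input that preserves the cost of every choice of centers within a factor $1\pm\eps$. For fair clustering, Schmidt et al.~\cite{SSS} proposed to preserve the cost under every prescription of how many points of each group go to each center. Following Bandyapadhyay, Fomin and Simonov~\cite{BFS}, we call such a coreset \emph{universal}.

Say that two points are in the same \emph{class} if they belong to exactly the same groups, and let $\Gamma$ be the number of classes. It can be exponential in $\ell$. Huang et al.~\cite{HJV} showed that one may build a coreset for each class and take the union. The main theorem of~\cite{BFS} does this by random sampling. In an $n$-point metric it gives size $O(\Gamma(k\log n)^2/\eps^3)$ for $k$-median and $O(\Gamma(k\log n)^7/\eps^5)$ for $k$-means. The bound for a single class has since been improved to the optimal $O(k\eps^{-2}\log n)$~\cite{PSSW}. The factor $\Gamma$ in front of it has remained, and \cite{BFS} left open whether overlapping groups admit coresets of size linear in $\ell$.

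\subsection{Our Results and Contributions}

Logarithms are binary, and $\tilde O$ hides factors polylogarithmic in $k\ell/\eps$. Our bounds use the parameter
\[
\lambda=\min\Big\{\Gamma,\ \ell+\frac{\ell\log\ell}{\log(1/\eps)}\Big\},
\qquad\text{so that}\qquad
\lambda\log\frac1\eps=\min\Big\{\Gamma\log\frac1\eps,\ \ell\log\frac{\ell}{\eps}\Big\}.
\]

\begin{theorem}[Informal]\label{th:main}
A near-linear time randomized algorithm computes a universal coreset for $k$-median or $k$-means of size
\[
O\big(k\Gamma+k\eps^{-2}(\log n+\lambda\log(1/\eps))\big).
\]
In $\R^d$ the size is $O(k\Gamma)+\tilde O\big(k\eps^{-2}(\lambda+\min\{d,\eps^{-2}\})\big)$. The coreset has integer weights and preserves the cost of both fractional and integral assignments.
\end{theorem}

The formal statements are Theorems~\ref{th:metric} and~\ref{th:euclid}. Each class thus costs only $O(k)$ points, whatever $\eps$ and $n$ are, and the accuracy is paid for per group. In general metrics our bound is never worse than the best previous one (Table~\ref{tab}), and it is smaller by a factor $\eps^{-2}\log n$ when $\Gamma$ is large.

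\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & general metrics & $\R^d$\\
\midrule
\cite{BFS}, $z=1$ & $O(\Gamma k^2\eps^{-3}\log^2 n)$ & $O(\Gamma k^2\eps^{-3}\log n\,(\log n+d\log\frac1\eps))$\\
\cite{BFS}, $z=2$ & $O(\Gamma k^7\eps^{-5}\log^7 n)$ & $O(\Gamma k^7\eps^{-5}\log^6 n\,(\log n+d\log\frac1\eps))$\\
\cite{HLLW} & & $\tilde O(\Gamma k^2\eps^{-2z-2})$\\
\cite{PSSW,PSS} with \cite{HJV} & $O(\Gamma k\eps^{-2}\log n)$ & $\tilde O(\Gamma k\eps^{-2}\min\{d,k^{z/2},\eps^{-z}\})$\\
Theorem~\ref{th:main} & $O(k\Gamma+k\eps^{-2}(\log n+\lambda\log\frac1\eps))$ & $O(k\Gamma)+\tilde O(k\eps^{-2}(\lambda+\min\{d,\eps^{-2}\}))$\\
\bottomrule
\end{tabular}
\caption{Coreset sizes for fair $k$-median ($z=1$) and fair $k$-means ($z=2$).}\label{tab}
\end{table}

In the lower bounds, $\eps$ is smaller than an absolute constant and $n$ is at least a sufficiently large fixed polynomial in $k\Gamma/\eps$. The instances have at most $\ell$ groups, $\Gamma$ classes and $n$ points.

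\begin{theorem}\label{th:lower}
Let $k\ge3$, $\Gamma\le2^{\ell-1}$ and $q=1+\min\{k,\ell,\Gamma/\lambda,1/\eps\}$. On some metric instance, every universal coreset for integral assignments has size
\[
\Omega\big(k\Gamma+k\eps^{-2}(\log n+\lambda\log q)\big).
\]
\end{theorem}

Theorem~\ref{th:main} is therefore always optimal up to a factor $O(\log(1/\eps))$ in this range. It is optimal up to a constant if $k$, $\ell$ and $\Gamma/\lambda$ are all at least $\eps^{-\Omega(1)}$, and also if one of its first two terms dominates. In particular, the tidier bound $O(k\Gamma+k\eps^{-2}(\log n+\ell))$ is false for such coresets: take $k=\ell=1/\eps$, $\Gamma=\ell^2$ and $n=\ell^{O(1)}$.

One might hope to do much better when only one fairness constraint has to be preserved. This is not possible.

\begin{theorem}\label{th:fixed}
There is a constant $\kappa>0$ such that for $k\ge2$ and $\ell\le\Gamma\le2^{\kappa\ell}$ there are a metric instance and vectors $\alpha,\beta$ for which every coreset for the $(\alpha,\beta)$-fair cost has size $\Omega(k\Gamma+k\eps^{-2}(\log n+\ell))$. This holds for fractional and for integral assignments.
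\end{theorem}

In Euclidean space of unrestricted dimension, with $k\ge\eps^{-2}$ and $\ell\le\Gamma\le 2^{\ell-1}$, we prove the lower bound $\Omega(k\Gamma+k\ell\eps^{-2})$ (Lemmas~\ref{lem:classes} and~\ref{lem:euclidlb}). A single group already requires $\Omega(\min\{k\eps^{-4},k^2\eps^{-2}\})$ points for $k$-means~\cite[Theorem~3.1]{PSS}. In this range the optimal size for fair $k$-means is therefore $\tilde\Theta(k\Gamma+k\ell\eps^{-2}+k\eps^{-4})$. We do not obtain the optimal Euclidean size for $k$-median or for smaller $k$. There the bound derived from~\cite{PSS} is better than ours when $\Gamma$ is small.

\subsection{Comparison with Related Work}

The first fair coresets~\cite{SSS,HJV} had size exponential in the dimension. The construction of~\cite{BFS} extends the sampling analysis of Cohen-Addad and Li~\cite{CL}. Braverman et al.~\cite{BCJ} and Huang et al.~\cite{HLLW} removed the dependence on $n$ and $d$ in Euclidean space. Prabhu et al.~\cite{PSSW} obtained size near-linear in $k$ by proving concentration for the duals of the transportation problem. Prabhu, Schwiegelshohn and Shyam~\cite{PSS} then determined the optimal size for one class in Euclidean and doubling spaces. Like these works, we start from a vanilla solution and preserve the weight of its clusters exactly. The algorithm of~\cite{PSS} also samples pairs, with a dual analysis.

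To our knowledge, all earlier results handle overlapping groups by treating the classes as disjoint groups. This makes the assignment problem a flow problem, so integrality comes for free. However, Theorem~\ref{th:fixed} with $\ell=\Gamma$ shows that this route needs $\Omega(k\Gamma/\eps^2)$ points. Without the reduction the assignment polytope is not integral, and a dual solution does not determine the integral cost. Our proof uses no duality.

\subsection{Other Related Work}

For vanilla clustering, see \cite{CSS,CLSS,HLW,HHLX,PSS} for the optimal coreset sizes. Repeated random halving is a standard tool of discrepancy theory~\cite{Mat}. Our coupling follows Marton's proof of concentration of measure~\cite{Mar}. The fact that parts of lexicographically optimal solutions are again optimal is familiar from Gr\"obner bases in integer programming~\cite{Stu}. Our lower bounds use the coin-weighing matrices of Lindstr\"om~\cite{Lin} and Cantor and Mills~\cite{CM}, in the Fourier form of Bshouty~\cite{Bsh}. The Euclidean instance resembles the hard instances for cut sparsifiers~\cite{ACK}.

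\paragraph{Organization.} Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:tech} outlines the ideas. Sections~\ref{sec:metric} and~\ref{sec:euclid} give the construction in general metrics and in $\R^d$. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Fix $z\in\{1,2\}$. The input consists of a set $P$ of points, a set $F$ of candidate centers, and groups $P_1,\dots,P_\ell\subseteq P$. We put $P_0=P$. Different points may occupy the same location. In the metric case $F$ is finite and $n=|P\cup F|$. In the Euclidean case $F=\R^d$ and $n=|P|$. We write $\OPT$ for the optimal vanilla cost with $k$ centers.

A \emph{weight function} is a map $w:P\to\R_{\ge0}$, and its \emph{size} is the size of its support. The input itself is the weight function $\one$. An \emph{assignment} of $w$ is a map $x:P\times[k]\to\R_{\ge0}$ with $\sum_i x(p,i)=w(p)$ for all $p$. Its \emph{profile} $M(x)$ and its value for centers $C=(c_1,\dots,c_k)\in F^k$ are
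\[
M(x)_{ij}=\sum_{p\in P_j}x(p,i)\quad(i\in[k],\ 0\le j\le\ell),
\qquad
\val_C(x)=\sum_{p,i}x(p,i)\,d(p,c_i)^z .
\]
Let $\cost(w,M,C)$ be the least value of an assignment of $w$ with profile $M$. Let $\icost(w,M,C)$ be the least value of such an assignment with integer entries. Each is $\infty$ if no such assignment exists.

\begin{definition}
A weight function $w$ is a \emph{universal coreset} if $\cost(w,M,C)\in(1\pm\eps)\cost(\one,M,C)$ for all $C\in F^k$ and all real matrices $M$. It is an \emph{integral universal coreset} if it is integer-valued and the same holds for $\icost$.
\end{definition}

The first notion is that of~\cite{BFS}, except that we allow real $M$ and include the cluster sizes as column $0$. An assignment is \emph{$(\alpha,\beta)$-fair} if its profile satisfies $\beta_jM_{i0}\le M_{ij}\le\alpha_jM_{i0}$ for all $i\in[k]$ and $j\in[\ell]$. Let $\faircost(w,C)$ be the least value of a fair assignment. There are two conventions: either all assignments are allowed, or only integral ones. A \emph{coreset for the $(\alpha,\beta)$-fair cost} preserves $\faircost(\one,C)$ within a factor $1\pm\eps$ for all $C$.

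Minimizing over profiles shows that each kind of universal coreset preserves the fair cost under the corresponding convention, for all $\alpha,\beta$ at once. It also preserves the vanilla cost. We use three known results.

\begin{proposition}[\cite{Wei}]\label{prop:wei}
Choosing $2k$ centers by $D^z$-sampling takes $O(nk)$ distance evaluations and gives expected vanilla cost $O(\OPT)$.
\end{proposition}

\begin{proposition}[\cite{NN}]\label{prop:nn}
For $S\subseteq\R^d$ with $2\le |S|\le s$ and $0<\gamma<1/2$ there is a map $\phi:\R^d\to\R^{d'}$ with $d'=O(\gamma^{-2}\log s)$ such that $\|p-c\|\le\|\phi(p)-\phi(c)\|\le(1+\gamma)\|p-c\|$ for all $p\in S$ and $c\in\R^d$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1]{CLSS}}]\label{prop:clss}
If $\eps$ is small enough and $n$ is at least a sufficiently large polynomial in $k/\eps$, then on some $n$-point metric instance every coreset for the vanilla cost has size $\Omega(k\eps^{-2}\log n)$.
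\end{proposition}

\section{Our Techniques}\label{sec:tech}

\paragraph{Comparing two halves.}
Pair up nearby points of the same class, and use random signs $\xi$ to pick one point from each pair. This splits the data into halves $V_\xi$ and $V_{-\xi}$. We replace $V_\xi+V_{-\xi}$ by $2V_\xi$. It suffices to show that the two halves have nearly the same integral cost for every profile, because any assignment of a sum splits into assignments of its parts.

For $k$-median with unit weights this is easy. Feasibility does not depend on $\xi$, and the cost changes little when one sign is flipped. So the costs of both halves concentrate around their common mean. The union bound is over profiles, which have only $k(\ell+1)$ entries. The number of classes matters only because $O(k\Gamma)$ points may remain unpaired.

\paragraph{Unequal weights.}
After several rounds the weights have many scales. The number of profiles is then $n^{O(k\ell)}$, and the union bound gives a term $k\ell\eps^{-2}\log n$. Treating the scales separately also loses a factor $\log n$. Instead we cut a weighted assignment into layers of unit weight and transfer every layer to the other half by a coupling. The loss at a pair is governed by how well its sign can be predicted from the signs and assignments of the lighter pairs. This quantity is the same in all layers.

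The difficulty is that an optimal assignment depends on all the signs, so revealing part of it leaks information about the others. Our key step, Claim~\ref{cl:bias}, bounds the total leak by the logarithm of the number of \emph{unit-weight} profiles. The proof uses only that every part of an optimal assignment is optimal.

\paragraph{Lower bounds.}
Each center sees only $\ell$ group counts. With coin-weighing matrices these counts can nevertheless force $\Omega(\lambda)$ independent choices of a class, each among $q^{\Omega(1)}$ candidates. We use this freedom to send every class to the center at which the coreset overestimates its cost most.

\section{Coreset Construction in General Metrics}\label{sec:metric}

\begin{theorem}\label{th:metric}
Let $0<\eps,\delta\le1/2$. There is an $O(n(\ell+k\log(1/\delta)))$ time randomized algorithm whose output is, with probability at least $1-\delta$, both a universal coreset and an integral universal coreset. Its size is
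\[
O\big(k\Gamma+\eps^{-2}(k\log n+k\lambda\log(1/\eps)+\log(1/\delta))\big).
\]
\end{theorem}

Let $s_0$ be this size bound with a sufficiently large constant. Let $A$ be the best of $O(\log(1/\delta))$ runs of Proposition~\ref{prop:wei}. Put $r(p)=d(p,A)^z$ and $\Phi(w)=\sum_pw(p)r(p)$. With probability at least $1-\delta/2$ we have $\Phi(\one)\le\nu\cdot\OPT$ for a constant $\nu$, and we assume this. Give every point a nearest center in $A$. A \emph{cell} consists of the points of one class with the same center, so there are at most $2k\Gamma$ cells. Start with $w=\one$, and repeat the following round while the size $s$ of $w$ exceeds $s_0$.

\paragraph{A Halving Round.}
\begin{enumerate}
\item Call a point $p$ of the support \emph{light} if $w(p)r(p)\le2\Phi(w)/s$. Pair up the light points inside each cell, leaving out at most one per cell. Let the pairs be $(p_b^+,p_b^-)$ for $b\in[m]$.
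\item Put $u_b=\min\{w(p_b^+),w(p_b^-)\}$. For $\xi\in\{\pm1\}^m$, let $V_\xi$ give weight $u_b$ to $p_b^{\xi_b}$ for each $b$, and weight $0$ to all other points.
\item Draw $\xi$ uniformly. Replace $w$ by whichever of $w+V_\xi-V_{-\xi}$ and $w-V_\xi+V_{-\xi}$ has the smaller size.
\end{enumerate}

The weights stay nonnegative integers, and every class keeps its total weight. At least $s/2$ points are light and $s\ge8k\Gamma$, so $s/8\le m\le s/2$. Each pair loses a point in at least one of the two options of step~3. Hence a round removes at least $m/2\ge s/16$ points. The rounds take $O(n)$ time in total, and the classes can be found in $O(n\ell)$ time.

\subsection{The Analysis}

\begin{definition}
Let $w,w'$ be integer weight functions. We say that $w'$ \emph{simulates} $w$ with error $(\eta,\Delta)$ if the following holds. For every $C\in F^k$, every integer $t\ge1$ and every integral assignment $x$ of $tw$, there is an integral assignment $x'$ of $tw'$ with
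\[
M(x')=M(x)\qquad\text{and}\qquad\val_C(x')\le(1+\eta)\val_C(x)+t\Delta .
\]
\end{definition}

If $w'$ simulates $w$, then $w'+v$ simulates $w+v$ with the same error for every integer weight function $v$. Indeed, an integral assignment of $t(w+v)$ is a sum of integral assignments of $tw$ and $tv$.

\begin{lemma}[Halving lemma]\label{lem:halving}
Let $(p_b^+,p_b^-)$, $b\in[m]$, be disjoint pairs, each inside one class. Let $u_b$ be positive integers with $u_b\,d(p_b^+,p_b^-)^z\le\tau$. Suppose that the integral assignments of any fixed set of at most $m$ points of unit weight have at most $K$ different profiles. Let $0<\delta'<1$, and put
\[
L=\ln(|F|^kK/\delta'),\qquad\eta=28\sqrt{L/m}.
\]
Then for a uniformly random $\xi$, with probability at least $1-\delta'$, $V_{-\xi}$ simulates $V_\xi$ with error $(\eta,\eta m\tau)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:metric}]
Consider a round that starts with $w$ of size $s$ and ends with $w'$. Paired points have the same center in $A$, so
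\[
u_b\,d(p_b^+,p_b^-)^z\le2u_b\big(r(p_b^+)+r(p_b^-)\big)\le8\Phi(w)/s=:\tau,
\qquad m\tau\le4\Phi(w).
\]
For at most $s$ points of unit weight, each column of the profile has at most $\binom{s+k}{k}$ possible values. The profile is also determined by how many points of each class go to each center, for which there are at most $\binom{s+k\Gamma}{k\Gamma}$ possibilities. So we may take $K=K(s)$, where
\[
\ln K(s)=\min\Big\{k(\ell+1)\ln\Big(e+\frac{es}{k}\Big),\ k\Gamma\ln\Big(e+\frac{es}{k\Gamma}\Big)\Big\}.
\]
Put $\delta'=\delta/s^2$, $L(s)=k\ln n+\ln K(s)+\ln(s^2/\delta)$ and $\eta_s=80\sqrt{L(s)/s}$.

Apply Lemma~\ref{lem:halving} to $\xi$ and to $-\xi$. With probability at least $1-2\delta'$, the two halves simulate each other with error $(\eta_s,4\eta_s\Phi(w))$. Now $w'$ arises from $w$ by replacing one half with a second copy of the other. Hence $w$ and $w'$ simulate each other with the same error. Moreover, $\Phi(w')-\Phi(w)$ is, up to sign, a sum of $m$ independent symmetric terms bounded by $2\Phi(w)/s$. By Hoeffding's inequality, $\Phi(w')\le(1+\eta_s)\Phi(w)$ with probability at least $1-\delta'$. Since $\sum_{s>s_0}3\delta/s^2\le\delta/2$, we may assume that all rounds succeed.

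Let $\bar\eta$ be the sum of $\eta_s$ over the rounds. The sizes decrease geometrically, and $L(ys_0)\le(1+\ln y)L(s_0)$ for $y\ge1$. Thus $\bar\eta=O(\sqrt{L(s_0)/s_0})$. Every term of $L(s)/s$ decreases with $s$. The first expression for $\ln K(s)$ is at most a small constant times $\eps^2s$ once $s$ is a large multiple of $k\eps^{-2}\ell\log(\ell/\eps)$. The second is so once $s$ is a large multiple of $k\eps^{-2}\Gamma\log(1/\eps)$. The remaining terms are handled in the same way, so the choice of $s_0$ gives $\bar\eta\le\eps/(2+11\nu)$.

Composing the rounds, the output $w$ and the input $\one$ simulate each other with error $(2\bar\eta,11\bar\eta\,\Phi(\one))$. In particular, they have the same feasible integral profiles. Fix $C$ and such a profile $M$, and put $X=\icost(\one,M,C)$ and $X'=\icost(w,M,C)$. Since $\Phi(\one)\le\nu\cdot\OPT\le\nu X$, taking $t=1$ gives
\[
X'\le(1+2\bar\eta)X+11\nu\bar\eta X,\qquad X\le(1+2\bar\eta)X'+11\nu\bar\eta X .
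\]
Hence $X'\in(1\pm\eps)X$.

For fractional assignments, $w$ and $\one$ have the same rational polytope of feasible profiles, because their class weights agree. If $M$ is rational, both linear programs have rational optimal solutions, and we repeat the argument with $t$ a common denominator. Both costs are continuous on the polytope, so the bound extends to all real $M$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:halving}}

Number the pairs so that $u_1\le\dots\le u_m$, and put $u_0=0$. Suppose that the lemma fails. For each bad $\xi$ there are $C$, $t$ and an integral assignment $x$ of $tV_\xi$ such that
\begin{equation}\label{eq:bad}
\val_C(x')>(1+\eta)\val_C(x)+t\eta m\tau
\end{equation}
for every integral assignment $x'$ of $tV_{-\xi}$ with $M(x')=M(x)$. One tuple $C$ works for a set $\mathcal A$ of at least $\delta'2^m/|F|^k$ sign vectors. Fix this $C$.

Order integral assignments by $\val_C$, breaking ties lexicographically. Call an integral assignment \emph{canonical} if it comes first among those with the same weight function and the same profile. The order is invariant under translation. Hence, if $x$ is canonical and $0\le y\le x$ is integral, then $y$ is canonical: a smaller $y'$ would make $x-y+y'$ smaller than $x$. Replacing $x$ by the canonical assignment preserves~\eqref{eq:bad}. So for each $\xi\in\mathcal A$ we fix a value $t$ and a canonical $x$ that satisfy~\eqref{eq:bad}.

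From now on $\xi$ is uniform on $\mathcal A$. Given $\xi$, draw \emph{labels} $\sigma_1,\dots,\sigma_m\in[k]$ independently, with
\[
\Pr[\sigma_b=i\mid\xi]=x(p_b^{\xi_b},i)/(tu_b).
\]
Let $f_b(\pm1,i)=d(p_b^\pm,c_i)^z$. Let $v_b(i)$ be the profile of sending one unit of $p_b^+$ to center $i$; it is the same for $p_b^-$. For $j\in[m]$ define
\[
Y_j=\sum_{b\ge j}v_b(\sigma_b),\qquad
G_j(\zeta,Y)=\min\Big\{\sum_{b\ge j}f_b(\zeta_b,i_b)\ :\ i_j,\dots,i_m\in[k],\ \sum_{b\ge j}v_b(i_b)=Y\Big\}.
\]
The \emph{history} up to $b$ is $\cF_b=(Y_1,\xi_1,\sigma_1,\dots,\xi_b,\sigma_b)$, so $\cF_0=Y_1$. Note that $\cF_{j-1}$ determines $Y_j$. Finally, put
\[
\mu_b=\E[\xi_b\mid\cF_{b-1}],\qquad g_b=|f_b(+1,\sigma_b)-f_b(-1,\sigma_b)|.
\]

\subsubsection{Cutting an Assignment into Layers}

\begin{claim}\label{cl:layers}
For each $\xi\in\mathcal A$ there is an integral assignment $x'$ of $tV_{-\xi}$ with $M(x')=M(x)$ and
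\[
\val_C(x')/t\le\sum_{j=1}^m(u_j-u_{j-1})\,\E\big[G_j(-\xi,Y_j)\mid\xi\big].
\]
\end{claim}

\begin{proof}
For each $b$, independently, put the $tu_b$ units of $p_b^{\xi_b}$ in a uniformly random order. For $y\in[tu_m]$, layer $y$ consists of the $y$-th unit of every $b$ with $tu_b\ge y$, assigned as in $x$. If $tu_{j-1}<y\le tu_j$, these are the indices $b\ge j$, and their centers are distributed as $(\sigma_b)_{b\ge j}$ given $\xi$. Replace such a layer by the cheapest unit-weight assignment of the points $p_b^{-\xi_b}$, $b\ge j$, with the same profile. The sum of the new layers is an integral assignment of $tV_{-\xi}$ with profile $M(x)$. Its expected value is $t$ times the right-hand side, so some choice of the orders works.
\end{proof}

\subsubsection{The Signs Are Hard to Predict}

\begin{claim}\label{cl:bias}
$\sum_b\E[\mu_b^2]\le12L$.
\end{claim}

\begin{proof}
Let $\Ent$ denote entropy in nats, and put $I_b=\ln2-\Ent(\xi_b\mid\cF_{b-1})$. Pinsker's inequality gives $\E[\mu_b^2]\le2I_b$. For $T\subseteq[m]$, write $\xi_T$ and $\sigma_T$ for the restrictions to $T$, and define
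\[
h_b^T=\Ent(\sigma_b\mid\cF_{b-1},\xi_b,\xi_T).
\]

Revealing $\xi_T$ first and then everything in order, the chain rule gives
\[
\Ent(\xi,\sigma\mid Y_1)\le|T|\ln2+\sum_{b\notin T}(\ln2-I_b)+\sum_{b=1}^mh_b^T .
\]
The left-hand side is at least $\Ent(\xi)-\Ent(Y_1)\ge\ln|\mathcal A|-\ln K\ge m\ln2-L$. Therefore
\begin{equation}\label{eq:one}
\sum_{b\notin T}I_b\le L+\sum_{b=1}^mh_b^T .
\end{equation}

The assignment that sends one unit of $p_b^{\xi_b}$ to center $\sigma_b$ for each $b\in T$ lies below $x$, so it is canonical. Hence $\sigma_T$ is determined by $\xi_T$ and the profile of this assignment. Since conditioning reduces entropy,
\begin{equation}\label{eq:two}
\sum_{b\in T}h_b^T\le\sum_{b\in T}\Ent(\sigma_b\mid\sigma_{T\cap[b-1]},\xi_T)=\Ent(\sigma_T\mid\xi_T)\le\ln K\le L .
\end{equation}

Now average over a uniformly random set $T$. The number $h_b^T$ depends only on $T\cap\{b+1,\dots,m\}$, so it is independent of the event $b\in T$. Thus \eqref{eq:two} gives $\E_T\sum_{b=1}^m h_b^T\le2L$. Then \eqref{eq:one} gives $\frac12\sum_bI_b\le3L$.
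\end{proof}

\subsubsection{Transferring One Layer}

\begin{claim}\label{cl:coupling}
For each $j\in[m]$,
\[
\E\,G_j(-\xi,Y_j)\le\sum_{b\ge j}\Big(\E f_b(\xi_b,\sigma_b)+4\sqrt{\E[\mu_b^2]\,\E[g_b^2]}\Big).
\]
\end{claim}

\begin{proof}
We generate $(\xi,\sigma)$ together with a second copy $(\xi',\sigma')$, and use primes for the quantities of the second copy. First draw $\cF_{j-1}$ and give it to both copies. Then, for $b=j,\dots,m$, proceed as follows. Draw $\xi_b$ and $\xi'_b$ with means $\mu_b$ and $\mu'_b$, coupled so that the event $E_b=\{\xi_b=\xi'_b\}$ has the least possible probability $|\mu_b+\mu'_b|/2$. Then draw $\sigma_b$ and $\sigma'_b$ independently, each from its conditional law given its own history and sign. Each copy has the correct distribution.

The copies share $\cF_{j-1}$, so $Y'_j=Y_j$. Hence $\sigma'$ is feasible in the definition of $G_j(-\xi,Y_j)$, and
\[
G_j(-\xi,Y_j)\le\sum_{b\ge j}f_b(-\xi_b,\sigma'_b)\le\sum_{b\ge j}\big(f_b(\xi'_b,\sigma'_b)+\one_{E_b}\,g'_b\big).
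\]
Condition on both histories up to $b-1$ and on $\xi'_b$. Then $E_b$ is independent of $\sigma'_b$, and its probability is at most $2(|\mu_b|+|\mu'_b|)$. This bound is trivial if $|\mu'_b|>1/2$. Otherwise it follows because each value of $\xi'_b$ has probability at least $1/4$ given the histories. By the Cauchy--Schwarz inequality,
\[
\E[\one_{E_b}g'_b]\le2\,\E\big[(|\mu_b|+|\mu'_b|)g'_b\big]\le4\sqrt{\E[\mu_b^2]\,\E[g_b^2]}.\qedhere
\]
\end{proof}

\subsubsection{Summing over the Layers}

Take $x'$ from Claim~\ref{cl:layers}, and put
\[
X=\E[\val_C(x)/t]=\sum_bu_b\,\E f_b(\xi_b,\sigma_b),\qquad X'=\E[\val_C(x')/t].
\]
Since $\sum_{j\le b}(u_j-u_{j-1})=u_b$, the three claims and the Cauchy--Schwarz inequality give
\[
X'\le X+4\sum_bu_b\sqrt{\E[\mu_b^2]\,\E[g_b^2]}\le X+4\sqrt{12L}\,\Big(\sum_bu_b^2\,\E[g_b^2]\Big)^{1/2}.
\]
Write $\rho_b=d(p_b^+,p_b^-)$. If $z=1$, then $g_b\le\rho_b$, and the last sum is at most $m\tau^2$. If $z=2$, then $g_b\le\rho_b\big(2\sqrt{f_b(\xi_b,\sigma_b)}+\rho_b\big)$, so $g_b^2\le\rho_b^2(8f_b(\xi_b,\sigma_b)+2\rho_b^2)$. The sum is then at most $\tau(8X+2m\tau)$. In both cases it is at most $4(X+m\tau)^2/m$. Hence
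\[
X'\le X+8\sqrt{12L/m}\,(X+m\tau)\le(1+\eta)X+\eta m\tau .
\]
Dividing~\eqref{eq:bad} by $t$ and averaging over $\mathcal A$ gives the opposite strict inequality. This contradiction proves Lemma~\ref{lem:halving}.\qed

\section{Coreset Construction in $\R^d$}\label{sec:euclid}

\begin{theorem}\label{th:euclid}
Let $d_\eps=\min\{d,\eps^{-2}\log(k/\eps)\}$. In $\R^d$, Theorem~\ref{th:metric} holds with running time $O(n(\ell+dk\log(1/\delta)))$ and size
\[
O\big(k\Gamma+\eps^{-2}\big(k\log k+k(\lambda+d_\eps)\log(1/\eps)+\log(1/\delta)\big)\big).
\]
\end{theorem}

The algorithm is the same, with this bound as $s_0$. Only the analysis needs a finite set of centers. We allow an additive offset for each center, which is harmless because the profile fixes the cluster sizes.

\begin{lemma}\label{lem:net}
Let $S\subseteq\R^d$ with $2\le|S|\le s$, and let $0<\gamma\le1/10$. There are a map $\phi:S\to\R^{d'}$, which stretches distances by at most $2$, and a set $F'\subseteq\R^{d'}$ with
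\[
\ln|F'|=O\big(\log s+\min\{d,\gamma^{-2}\log s\}\log(1/\gamma)\big)
\]
such that the following holds. For every $c\in\R^d$ there are $c'\in F'$ and $\omega\ge0$ with $\|p-c\|^z=e^{\pm O(\gamma)}\big(\|\phi(p)-c'\|^z+\omega\big)$ for all $p\in S$.
\end{lemma}

\begin{proof}
Take for $\phi$ the identity or the map of Proposition~\ref{prop:nn}, whichever gives the smaller dimension $d'$. It then suffices to treat $S\subseteq\R^{d'}$ and $c\in\R^{d'}$. Let $F'$ contain $S$. For all $a,a'\in S$ at distance $D>0$, add a $\gamma^2D$-net of the ball of radius $D/\gamma$ around $a$. Each net has at most $(3/\gamma^3)^{d'}$ points.

Given $c$, let $a$ be a nearest point of $S$ and put $\rho=\|a-c\|$. If $\rho=0$, take $c'=a$ and $\omega=0$. Next suppose that some $a'\in S$ has $\gamma\rho\le\|a-a'\|\le\rho/\gamma$. Then the corresponding net has a point $c'$ with $\|c-c'\|\le\gamma\rho\le\gamma\|p-c\|$ for all $p\in S$, and we take $\omega=0$. Otherwise, for every $p\in S$, one of $\|p-a\|$ and $\rho$ is at most $\gamma$ times the other. By the triangle inequality, $c'=a$ and $\omega=\rho^z$ work.
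\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:euclid}]
Let $\kappa$ be a small constant. In a round of size $s=ys_0$, apply Lemma~\ref{lem:net} to the paired points with $\gamma_s=\kappa\eps y^{-1/4}$. Then apply Lemma~\ref{lem:halving} to their images, with center set $F'$ and with $4\tau$ in place of $\tau$. Define $L(s)$ and $\eta_s$ as before, with the bound on $\ln|F'|$ in place of $\ln n$.

Replace each center $c_i$ of a query by $c'_i$ and $\omega_i$. The offsets add the same nonnegative amount $\sum_i\omega_iM_{i0}$ to all assignments with profile $M$. Hence, in the original space, the two halves simulate each other with error $(O(\eta_s+\gamma_s),O(\eta_s\Phi(w)))$.

We have $L(ys_0)=O(\sqrt y\,(1+\ln y)^2)L(s_0)$. So the sum of $\eta_s+\gamma_s$ over all rounds is $O(\kappa\eps+\sqrt{L(s_0)/s_0})$. This is $O(\kappa\eps)$ if the constant in $s_0$ is large enough. The rest of the proof of Theorem~\ref{th:metric} is unchanged.
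\end{proof}

\section{Lower Bounds}\label{sec:lower}

It suffices to prove each term of Theorems~\ref{th:lower} and~\ref{th:fixed} on a separate instance. The term $k\eps^{-2}\log n$ is Proposition~\ref{prop:clss}, applied with the single group $P_1=P$ and $\alpha_1=\beta_1=1$. It dominates any other term whose parameter $\ell$ or $\Gamma$ is bounded, so we may assume that these are large. All instances below have size polynomial in $k\Gamma/\eps$. Queries with fewer than $k$ centers are padded by repeating a center.

Throughout, $\eps\le1/200$, and $N$ is the largest even integer with $N\le10^{-4}\eps^{-2}$. We use the standard fourth moment bound.

\begin{lemma}\label{lem:four}
For each $a\ge2$ there is a multiset $\Theta_a\subseteq\{\pm1\}^a$ of size at most $16a^4$ such that, for uniform $\theta\in\Theta_a$ and all $y\in\R^a$,
\[
\|y\|_2/\sqrt3\le\E|\langle y,\theta\rangle|\le\|y\|_2 .
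\]
In particular, if $j$ entries of $y$ equal $-1$, then $\E|\langle y,\theta\rangle|\ge j/\sqrt{3a}$.
\end{lemma}

\begin{proof}
Take the $4$-wise independent signs given by polynomials of degree at most $3$ over a field of characteristic $2$ and order between $a$ and $2a$. The second moment of $\langle y,\theta\rangle$ is $\|y\|_2^2$, and the fourth is at most $3\|y\|_2^4$. Apply H\"older's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

In this subsection one group contains all points. Let $\chi(p)\in\{0,1\}^\ell$ be the membership vector of $p$. If a cluster has total weight $a>0$ and group counts $a\chi(p)$, then all its weight comes from the class of $p$, because $\chi(p)$ is a vertex of the cube.

\begin{lemma}\label{lem:classes}
For $\Gamma\le2^{\ell-1}$ there is an instance on the line on which every universal coreset, of either kind, has size at least $(k-1)\Gamma$.
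\end{lemma}

\begin{proof}
At each of $k-1$ locations, put one point of each class. Fix a point $p$. Open one center at every location, and a second center at the location of $p$ that receives only $p$. This assignment has value $0$. The coreset must realize the same profile with value $0$, so it contains $p$.
\end{proof}

For the remaining term, let $Q=2^h$ be the largest power of two that is at most
\[
\max\big\{2,\ \min\{k-1,\ \ell^{1/16},\ \Gamma/\lambda,\ 1/\eps\}\big\}.
\]
Then $h=\Omega(\log q)$. We arrange the classes in $R$ \emph{gadgets}, each with $Q/2$ classes numbered by $y\in[Q/2]$.

\begin{lemma}\label{lem:decode}
There is a choice of $R$ with $\Omega(\lambda)\le R\le\lambda$, and of membership vectors in $\{0,1\}^\ell$ for the classes, with the following property. Let $X,X'$ be vectors of class counts with entries in $\{0,\dots,hN\}$ that give the same group counts. If $X$ has at most one nonzero entry in each gadget, then $X'=X$.
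\end{lemma}

\begin{proof}
Let $a$ be the largest integer with $3\cdot2^a+1\le\ell$. Besides the group of all points, use groups indexed by $(e,u)\in\{0,1,2\}\times\{0,1\}^a$. For a nonempty $T\subseteq[a]$ and $1\le v\le2^{|T|-1}$, fix $v$ strings of even weight in $\{0,1\}^T$. Let $f_{T,v}(u)$ be $1$ if $u|_T$ is one of them, and $0$ otherwise. The Fourier sum $\sum_uf_{T,v}(u)(-1)^{\sum_{i\in T'}u_i}$ equals $0$ if $T'\not\subseteq T$, and $v2^{a-|T|}$ if $T'=T$.

Put $B=Q^3hN\le\eps^{-6}$ and $G=1+\lfloor\log\ell/(4\log B)\rfloor$. The gadgets are the pairs $(T,\gamma)$ with $|T|\ge a/2$ and $0\le\gamma<G$. There are at least $2^{a-1}G=\Omega(\lambda)$ of them, and we keep at most $\lambda$. Class $y$ of gadget $(T,\gamma)$ belongs to group $(e,u)$ if and only if $f_{T,B^\gamma y^e}(u)=1$. This is well defined, since $B^\gamma y^e\le\ell^{1/4}Q^2\le2^{a/2-1}$ for large $\ell$.

We show that $X$ and $X'$ agree on the gadgets of $T$, by downward induction on $|T|$. They agree on the gadgets of all proper supersets of $T$. So the Fourier sum at $T$ gives, for $e=0,1,2$,
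\[
\sum_\gamma B^\gamma\sum_yy^eX_{T,\gamma,y}=\sum_\gamma B^\gamma\sum_yy^eX'_{T,\gamma,y}.
\]
The inner sums are nonnegative integers smaller than $B$, so they agree for each $\gamma$. If $X$ vanishes on the gadget except possibly at $y_0$, we get $\sum_y(y-y_0)^2X'_{T,\gamma,y}=0$. The case $e=0$ then gives equality at $y_0$.
\end{proof}

\paragraph{The Instance.}
There are $RQ/2\le\Gamma$ classes and $\lfloor k/(Q+1)\rfloor$ \emph{blocks}. Each block has one \emph{row} for each class, and a row consists of $h$ \emph{segments} of $N$ points. Thus $|P|=\Omega(k\eps^{-2}\lambda\log q)$.

Identify the field $\mathbb F_Q$ additively with $\{0,1\}^h$, and the numbers $y\in[Q/2]$ with distinct field elements $\bar y$. Each block has a candidate center $o$ with $d(p,o)^z=3/2$ for all its points. It also has centers $c_{\theta,\mu,i}$ for $\theta\in\Theta_N$ and $\mu,i\in\mathbb F_Q$. For the $j$-th point $p$ of segment $r$ in a row of the block with number $y$, set
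\[
d(p,c_{\theta,\mu,i})^z=\tfrac32+\tfrac12(-1)^{(i+\mu\bar y)_r}\theta_j .
\]
All other distances inside a block are $1$, and distances between blocks are $4|P|$. This is a metric, because the distances inside a block lie in $[1,2]$.

\paragraph{The Query.}
Let $w$ be an integral universal coreset of size at most $|P|/2$. An assignment of the input that stays inside blocks has value at most $2|P|$. For its profile, the optimal integral assignment of $w$ has value at most $3|P|$, so it also stays inside blocks.

Apply this to the assignment that sends one row to a center of its own and every other point to the center $o$ of its block. It shows that the row has $w$-weight at least $hN$. The total weight is $|P|$, so every row has weight exactly $hN$.

Choose $\theta$ and $\mu$ uniformly and independently. For a row $\varrho$ with number $y$, let $s_r$ be the inner product of $\theta$ with the restriction of $w-\one$ to segment $r$. Put $E_\varrho=\sum_r|s_r|$. Let $i(\varrho)$ be the element for which $(-1)^{(i(\varrho)+\mu\bar y)_r}$ is the sign of $s_r$ for all $r$, where $0$ counts as positive. Call $\varrho$ \emph{lonely} if no other row in its block and gadget has the same value $i(\varrho)$.

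Given $\theta$, two such rows have the same value with probability $1/Q$. So each row is lonely with probability at least $1/2$. At least $|P|/2$ entries of $w-\one$ equal $-1$, so by Lemma~\ref{lem:four} we can fix $\theta$ and $\mu$ with
\[
\sum_{\varrho\text{ lonely}}E_\varrho\ge\frac{|P|}{4\sqrt{3N}} .
\]
In each block open $o$ and the $Q$ centers $c_{\theta,\mu,i}$. Let $x$ send every lonely row $\varrho$ to $c_{\theta,\mu,i(\varrho)}$ and every other row to $o$. Consider an optimal integral assignment of $w$ with profile $M(x)$. It stays inside blocks, so its class counts at each center are at most $hN$. By Lemma~\ref{lem:decode}, they equal those of $x$ at every center other than $o$. Hence it sends every row entirely to the same center as $x$ does. Its value exceeds $\val_C(x)$ by
\[
\frac12\sum_{\varrho\text{ lonely}}E_\varrho\ge\frac{|P|}{8\sqrt{3N}}>2\eps|P|\ge\eps\val_C(x).
\]
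This contradicts the coreset property and completes the proof of Theorem~\ref{th:lower}.\qed

\subsection{Proof of Theorem~\ref{th:fixed}}

Both instances have $g=\lfloor k/2\rfloor$ blocks. All assignments of the input that we exhibit are integral, and the arguments about the coreset apply under either convention.

\begin{lemma}
For large $\Gamma$ there is an instance with $O(\log\Gamma)$ groups and at most $\Gamma$ classes on which every coreset for a fixed $(\alpha,\beta)$-fair cost has size $\Omega(k\Gamma)$.
\end{lemma}

\begin{proof}
Let $b=\lceil32\ln\Gamma\rceil$. By Hoeffding's inequality, at most an $e^{-b/32}$ fraction of the words in $[8]^b$ agree with a given word in more than $b/4$ positions. A greedy choice therefore gives a family $\mathcal S$ of $\lfloor\Gamma/2\rfloor$ subsets of $[b]\times[8]$, each of size $b$, with pairwise intersections at most $b/4$. Let $U$ be their union, so $|U|\le8b$.

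A block has a hub $o$, which is a candidate center. At the hub there are a \emph{special} point $p_S$ for each $S\in\mathcal S$ and $b|\mathcal S|-|U|$ filler points. The block also has a point $a_i$ for each $i\in U$ and a candidate center $c_S$ for each $S\in\mathcal S$. Take the shortest-path metric with edges $oa_i$ of length $2$, edges $oc_S$ of length $1$, and edges $a_ic_S$ of length $1$ for $i\in S$. Any two hubs are joined by an edge of length $D=4b/\eps$.

One group contains all points and imposes no constraint. The special points form a group with $\alpha=\beta=1/(b+1)$. For each $i\in U$, the copies of $a_i$ and the special points $p_S$ with $i\notin S$ form a group with $\alpha=1/(b+1)$ and $\beta=0$. So a cluster whose special points have weight $\mu$ is fair if and only if
\begin{itemize}
\item its total weight is $(b+1)\mu$, and
\item for each $i$, the copies of $a_i$ in it weigh at most as much as its special points $p_S$ with $i\in S$.
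\end{itemize}
A whole block is fair. So are the set $\{p_S\}\cup\{a_i:i\in S\}$ and its complement in the block.

Let $C_0$ consist of the hubs. Then $\faircost(\one,C_0)=2^zg|U|$. Suppose that a coreset $w$ has size less than $g|\mathcal S|/2$. At least $g/2$ blocks then miss some special point $p_S$. In each of them add the center $c_S$ for one such $S$, and call the result $C_1$. On the input, each new center saves $(2^z-1)b-1$. Hence
\[
\faircost(\one,C_1)\le\tfrac{63}{64}\faircost(\one,C_0).
\]

Take an optimal fair assignment of $w$ to $C_1$, and merge the cluster of each $c_S$ into that of its hub. This preserves fairness. A unit of weight becomes more expensive by at most $3$ if it is the block's own $a_i$ with $i\in S$. Every other unit becomes cheaper by at least $1$. Let $\mu$ be the special weight in the cluster of $c_S$, and let $\mu_S$ be the weight of the copies of $p_S$ in it. By fairness, the points $a_i$ with $i\in S$ weigh at most $b\mu/4+b\mu_S$. So the merge increases the value by at most
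\[
4(b\mu/4+b\mu_S)-(b+1)\mu\le4b\mu_S .
\]
All copies of $p_S$ in the cluster come from other blocks and pay at least $D$ per unit. Therefore $\faircost(w,C_0)\le(1+\eps)\faircost(w,C_1)$. The coreset property now gives $1-\eps\le\frac{63}{64}(1+\eps)^2$, which is false for $\eps\le1/200$.
\end{proof}

\begin{lemma}
For even $\ell$ there is an instance with $\ell$ disjoint groups and $\alpha_t=\beta_t=1/\ell$ on which every coreset for the fair cost has size $\Omega(k\ell/\eps^2)$.
\end{lemma}

\begin{proof}
Block $j$ has a row of $N$ points in each group $t$. A point and a center have $d^z=1$ if they are \emph{near}, and $d^z=2$ otherwise. All remaining distances are $1$. There is a center $o$ near all points, and a center $o_j$ near the points of block $j$. For $\theta\in\Theta_{\ell N}$ there are centers $c^\pm_{j,\theta}$ near the points $p$ of block $j$ with $\theta_p=\pm1$.

Let $\rho=10^{-3}$, and suppose that a coreset $w$ has size at most $\rho^3|P|$. The query $o$ shows that $w(P)\ge(1-\eps)|P|$. Call a row \emph{dense} if more than $\rho N$ of its points lie in the support. Call a block \emph{good} if at most $\rho\ell$ of its rows are dense. At most a $\rho$ fraction of the blocks are not good.

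Open $o_j$ for the good blocks. The input has fair cost at most $(1+\rho)|P|$. In a fair assignment of $w$, the dense rows of block $j$ form at most a $\rho$ fraction of the cluster of $o_j$. All other weight in dense rows pays $2$. If $W$ is the total weight of the dense rows, then
\[
(1-\rho)w(P)+W\le(1+\eps)(1+\rho)|P|,\qquad\text{so}\qquad W\le2(\eps+\rho)|P|.
\]
Thus the rows that are not dense have total weight at least $|P|/2$.

Now open all centers $c^\pm_{j,\theta}$ for a uniformly random $\theta$. Splitting every row evenly between the two centers of its block is fair. By Lemma~\ref{lem:four}, the expected fair cost of the input is at most $(1+1/(2\sqrt N))|P|$.

In a fair assignment of $w$, each center $c$ receives the same weight $\mu_c$ from every group. Let $a_{c,t}$ be the weight of group $t$ that is near $c$. Every point is near exactly one open center. So the weight of group $t$ that pays $2$ is at least
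\[
\sum_c\max\{a_{c,t}-\mu_c,0\}=\tfrac12\sum_c|a_{c,t}-\mu_c| .
\]
Let $w_{j,t}$ be the restriction of $w$ to row $(j,t)$, and split the groups into pairs $\{t,t'\}$. By the triangle inequality, the fair cost of $w$ is at least
\[
w(P)+\frac12\sum_j\sum_{\{t,t'\}}\big|\langle w_{j,t}-w_{j,t'},\theta\rangle\big| .
\]
A row that is not dense has $\|w_{j,t}\|_2\ge\|w_{j,t}\|_1/\sqrt{\rho N}$. By Lemma~\ref{lem:four}, the expectation of this bound is at least $(1-\eps)|P|+|P|/(4\sqrt{6\rho N})$. The coreset property then gives $1/(4\sqrt{6\rho})\le2\eps\sqrt N+1$, which is false.
\end{proof}

The two lemmas and Proposition~\ref{prop:clss} prove Theorem~\ref{th:fixed}.

\subsection{The Euclidean Case}

\begin{lemma}\label{lem:euclidlb}
For $k\ge\eps^{-2}$ there is a Euclidean instance with $\ell$ disjoint groups on which every universal coreset, of either kind, has size $\Omega(k\ell/\eps^2)$.
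\end{lemma}

\begin{proof}
Take orthonormal vectors $e_0$, $e_{j,a}$ and $e'_{j,b}$, where $j\le(k-1)/(2N)$ and $a,b\in[N]$. These are the centers $C$. Every group consists of all points $e_{j,a}+e'_{j,b}$, so $|P|=\Omega(k\ell/\eps^2)$. Each point is at distance $1$ from two centers and at distance $\sqrt3$ from the others.

Let $w$ be a coreset of size at most $|P|/2$. Feasibility forces $w(P)=|P|$. For each $j$ and each group $t$, let $Y$ be the $N\times N$ matrix of the values of $w-\one$. Let $\Delta_{j,t}$ be the largest sum of $Y$ over a rectangle $A\times B$. For sign vectors $s$ and $\theta$,
\[
s^\top Y\theta+\one^\top Y\one=2\sum_{s_a=\theta_b}Y_{ab}\le4\Delta_{j,t}.
\]
By Lemma~\ref{lem:four}, we can make $s^\top Y\theta$ at least the number of entries $-1$ of $Y$ divided by $\sqrt{3N}$. The terms $\one^\top Y\one$ sum to zero over all $j$ and $t$. Hence $\sum_{j,t}\Delta_{j,t}\ge|P|/(8\sqrt{3N})$.

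For each $j$ and $t$, take an optimal rectangle, and forbid group $t$ the centers $e_{j,a}$ with $a\in A$ and $e'_{j,b}$ with $b\in B$. Let $x$ send every input point to a nearest allowed center, so $\val_C(x)\le3|P|$. An assignment of $w$ with profile $M(x)$ also uses only allowed centers. Its value therefore exceeds $\val_C(x)$ by at least $(3^{z/2}-1)\sum_{j,t}\Delta_{j,t}>3\eps|P|$, a contradiction.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:concl}

The number of classes enters the optimal size of a fair coreset through the additive term $k\Gamma$, and this term cannot be avoided. The accuracy is paid for by the number of groups, even when assignments must be integral. Three questions remain.

First, in general metrics our bounds differ by a factor of up to $\log(1/\eps)$ in one term when $k$, $\ell$ or $\Gamma/\lambda$ is small. Is the lower bound of Theorem~\ref{th:lower} always attained?

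Second, can the Euclidean term $k\eps^{-4}$ be replaced by the single-class optimum $k\eps^{-2}\min\{k^{z/2},\eps^{-z}\}$ of~\cite{PSS}? This appears to require a chaining version of Lemma~\ref{lem:halving}.

Third, for a single pair $(\alpha,\beta)$, is the factor $\log(\ell/\eps)$ between Theorems~\ref{th:main} and~\ref{th:fixed} necessary?

\end{document}
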